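# Policy Gradient Converges Globally for Linear Quadratic Gaussian Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global convergence of policy gradient for the multivariable, infinite-horizon LQG problem. The policy is an unconstrained linear function of the last $H$ inputs and outputs. If $H$ is at least the state dimension $n$, every stationary point of the cost is an optimal LQG controller, and the cost is gradient dominated on compact sets. The threshold $n$ is sharp. From any stabilizing policy, gradient descent converges linearly to an exactly optimal controller after a warm-up with exploration noise and weight decay. With a longer memory, which does not depend on the target accuracy, the iteration and model-free sample complexities are polynomial. All three results follow from one identity for the Fourier coefficients of the policy gradient.

## 1. Introduction

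Fazel, Ge, Kakade and Mesbahi [1] proved that policy gradient methods solve the linear quadratic regulator. Jansch-Porto, Hu and Dullerud [2] extended this theory to Markovian jump linear systems. They showed that stationary points are optimal, that the iterates remain stabilizing, and that convergence is linear. Both papers assume that the controller sees the state.

Whether these conclusions survive noisy partial observation is a central question of the subject [3]. The benchmark is LQG control. There are two obstacles: the controller can lose minimality, and the cost can stay bounded as the policy approaches instability or infinity.

**Best previous results.**

- *State-space controllers.* Tang, Zheng and Li [4] showed that suboptimal stationary points exist and that minimal full-order stationary points are optimal. Zheng and Tang [5] recently proved that every full-order local minimum is global. These results describe the landscape and do not give a global convergence theorem.
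- *Special cases.* Global convergence is known for output estimation, which has no feedback loop [6], and for noise-free plants [7, 8]. First-order scalar plants are studied in [9].
- *History policies.* These were proposed for LQG in [10]. Fallah, Toso and Anderson [11] prove convergence up to a truncation error, for gains restricted to a subspace determined by the plant's Kalman filter. The preprint [12] announced global convergence for a noise-relaxed problem. The later paper of Sadamoto and Tanaka [13] proves only convergence to approximately stationary points. It states both gradient dominance and global convergence as open problems.
- *Other methods.* One can instead optimize a Youla parameter [14], or identify the plant and solve Riccati equations [15]. Neither is gradient descent on a fixed finite set of policy parameters.

**What is new.** We answer both questions of [13]. We assume no minimality or nondegeneracy of any controller, and there is no truncation error. The algorithms use no projection, reconditioning or access to the state.

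**Borrowed ideas.** The change of variables in Section 3 is the Youla parametrization [16]. Adding noise to make the cost coercive appears in [13]. Theorem 1 has an open-loop scalar ancestor, the unimodality theorem of Söderström and Stoica [17] for output-error identification with white input. The new ingredients are the closed-loop matrix identity of Lemma 4 and its consequence, Proposition 7. That proposition confines near-stationary points of the regularized cost to a compact set that does not grow as the regularization vanishes.

## 2. Setting and results

The plant is
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+Eu_t+v_t,\qquad \pi_t=C_1x_t+E_1u_t,$$
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$ and $y_t\in\mathbb R^p$. The pairs $(w_t,v_t)$ are i.i.d. centered Gaussian, with covariance blocks $\Sigma_w,\Sigma_{wv},\Sigma_v$. The stage cost is $|\pi_t|^2$.

**Standing assumption.** The two Riccati equations have stabilizing solutions. That is, there are $P,\Pi\succeq0$ with
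$$\Lambda=E_1^TE_1+B^TPB\succ0,\quad K=\Lambda^{-1}(B^TPA+E_1^TC_1),\quad P=A^TPA+C_1^TC_1-K^T\Lambda K,$$
$$V=\Sigma_v+C\Pi C^T\succ0,\quad L=(A\Pi C^T+\Sigma_{wv})V^{-1},\quad \Pi=A\Pi A^T+\Sigma_w-LVL^T,$$
such that $A_K=A-BK$ and $A_L=A-LC$ are Schur stable. This holds under the usual stabilizability, detectability and positivity hypotheses. The classical optimal cost over strictly causal stabilizing controllers of any order is
$$J^\star=\operatorname{tr}(P\Sigma_w)+\operatorname{tr}(\Lambda K\Pi K^T).$$

Write $\zeta_t=(u_t,y_t)$. A policy of memory $H$ is
$$u_t=\sum_{i=1}^H\theta_i\zeta_{t-i}+\sigma\xi_t,\qquad \theta_i\in\mathbb R^{m\times(m+p)},$$
where $\xi_t$ is independent standard Gaussian exploration noise. We call $\theta$ *stabilizing* if the closed-loop matrix $\mathcal A_\theta$ acting on $(x_t,\zeta_{t-1},\dots,\zeta_{t-H})$ is Schur stable. For such $\theta$, let $J(\theta,\sigma)$ be the steady-state value of $\mathbb E|\pi_t|^2$. The LQG cost is $J(\theta)=J(\theta,0)$. Gradients are Euclidean and taken in $\theta$.

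**Theorem 1 (landscape).** *Let $H\ge n$. Some stabilizing policy has cost $J^\star$, and every stabilizing stationary point of $J$ has cost $J^\star$. For every compact set of stabilizing policies there is $\mu>0$ such that, on that set,*
$$\|\nabla J(\theta)\|^2\ge\mu\,(J(\theta)-J^\star).$$

The algorithm is policy gradient with weight decay $\nu$:
$$\theta^{k+1}=\theta^k-\eta\big(\nabla J(\theta^k,\sigma)+2\nu\theta^k\big).\tag{1}$$

**Theorem 2 (global convergence).** *Let $H\ge n$ and let $\theta^0$ be any stabilizing policy. Choose $\nu>0$, then $\sigma>0$, then $\eta>0$, each sufficiently small. For any sufficiently large $k_0$, run (1) for $k_0$ steps and then continue with $\nu=\sigma=0$.*

*Then every iterate is stabilizing, and $\theta^k$ converges to a stabilizing policy of cost $J^\star$. Moreover,*
$$J(\theta^k)-J^\star\le(1-\eta\mu/2)^{k-k_0}\,(J(\theta^{k_0})-J^\star)\qquad(k\ge k_0),$$
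*where $\mu>0$ does not depend on $\nu,\sigma,\eta,k_0$.*

The next result uses three parameters.

- $\rho<1$ is the spectral radius of $A_L$.
- $\Delta=1+J(\theta^0,1)-J^\star+\|\theta^0\|^2$. Padding $\theta^0$ with zeros does not change $\Delta$.
- $s\ge2$ is an upper bound on $n,m,p$, on the norms of the problem data and of $K,L,\Lambda^{\pm1},V^{\pm1}$, and on the norms of $(I-zA_K)^{-1}$ and $(I-zA_L)^{-1}$ for $|z|\le1$.

Throughout, "poly" denotes a universal polynomial.

**Theorem 3 (polynomial complexity).** *There is an absolute constant $c_0$ with the following property. Let $\theta^0$ be stabilizing and suppose*
$$H\ \ge\ \frac{c_0\,n}{1-\rho}\,\log(s\Delta).$$
*Run (1) with $\sigma^2=\nu$, halving $\nu$ in stages as specified in Section 8. Let $\epsilon,\varrho\in(0,1)$.*

*(a) The method returns $\theta$ with $J(\theta)\le J^\star+\epsilon$ after $\operatorname{poly}(s,H,\Delta)/\epsilon$ steps.*

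*(b) Suppose the learner can only run the plant from rest and observe outputs and stage costs. With probability at least $1-\varrho$, the same guarantee holds using $\operatorname{poly}(s,H,\Delta)\,\epsilon^{-5}\log\frac{2}{\epsilon\varrho}$ time steps in total.*

*Every policy used is stabilizing; in (b), this holds on the same event.*

Section 9 shows that Theorem 1 fails for $H=n-1$, and that without exploration noise the gradient flow can lose stability in finite time.

The setting includes filtering and output-error identification. For the latter, take $A$ stable, $B=C=E=0$, $w_t=B_0v_t$ and $\pi_t=u_t-C_0x_t$. Theorem 2 then says that gradient descent on the population risk, after the warm-up, learns every stable multivariable system from white input. It needs no further condition on the poles such as the one in [18].

## 3. Normal form and regularity

**Notation.** The variable $z$ is the unit delay. All matrix functions $Z(z)=\sum_jZ_jz^j$ below are real rational with no poles on the unit circle. The *indices* of $Z$ are the $j$ with $Z_j\ne0$. We put $Z^*(z)=Z(1/z)^T$ and $[Z]_+=\sum_{j\ge1}Z_jz^j$.

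The symbol $\int$ is the average over the circle. We set $\langle Y,Z\rangle=\int\operatorname{tr}YZ^*$ and $\|Z\|^2=\langle Z,Z\rangle$. The maximum operator norm on the circle is $\|Z\|_\infty$, and a prime denotes $d/dz$. We identify $\theta$ with $\sum_{i=1}^H\theta_iz^i$, so that $\|\theta\|_\infty\le\sqrt H\|\theta\|$.

For the analysis only, run the Kalman predictor alongside the plant:
$$\hat x_{t+1}=A\hat x_t+Bu_t+LV^{1/2}e_t,\qquad e_t=V^{-1/2}(y_t-C\hat x_t-Eu_t),\qquad r_t=\Lambda^{1/2}(u_t+K\hat x_t).$$
The map $\zeta\mapsto(r,e)$ has a transfer matrix $S$ with state matrix $A_L$. Let $S_1,S_2$ be its block rows. Its inverse $G=S^{-1}$ has state matrix $A_K$. Both are analytic on the closed unit disc. Put
$$\gamma=\max\{1,\|S\|_\infty,\|G\|_\infty,\|G'\|_\infty\}\le\operatorname{poly}(s).$$

For a policy $\theta$, define
$$R=[I,\,0]-\theta,\qquad RG=[D,\,-N],$$
where $D$ is $m\times m$. Both $D$ and $N$ are affine in $\theta$, with $D(0)=\Lambda^{-1/2}$ and $N(0)=0$. The policy equation $R\zeta=\sigma\xi$ becomes
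$$Dr=Ne+\sigma\xi.\tag{2}$$

**Lemma 1.** *A policy is stabilizing if and only if $\det D$ has no zero in $|z|\le1$. In that case, with $Q=D^{-1}N$,*
$$J(\theta,\sigma)=J^\star+f(\theta)+\sigma^2b(\theta),\qquad f=\|Q\|^2,\quad b=\|D^{-1}\|^2.$$

*Proof.* Eliminating the shift register gives
$$\det(I-z\mathcal A_\theta)=\det\begin{bmatrix}I-zA&-zB\\ R\binom 0C&R\binom IE\end{bmatrix}.$$
The first block column of $G$ is
$$\Big[\tbinom IE+z\tbinom{-K}{C-EK}(I-zA_K)^{-1}B\Big]\Lambda^{-1/2}.$$
Multiply the matrix in the determinant on the right by $\left[\begin{smallmatrix}I&0\\-K&I\end{smallmatrix}\right]$ and take a Schur complement. The determinant becomes $\det(I-zA_K)\det(D\Lambda^{1/2})$. This proves the first claim.

The control Riccati equation gives
$$|\pi_t|^2+|Ax_t+Bu_t|_P^2-|x_t|_P^2=|u_t+Kx_t|_\Lambda^2.$$
Hence, in steady state,
$$J(\theta,\sigma)=\operatorname{tr}(P\Sigma_w)+\mathbb E|r_t+\Lambda^{1/2}K(x_t-\hat x_t)|^2.$$
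The error $x_t-\hat x_t$ has covariance $\Pi$ and is independent of $\xi$ and of $(e_j)_{j<t}$. By (2) and $N(0)=0$, it is independent of $r_t$. Thus $J(\theta,\sigma)=J^\star+\mathbb E|r_t|^2$. Since $(e,\xi)$ is standard white noise, (2) gives the formula. ∎

For stabilizing $\theta$, put $W=D^{-*}D^{-1}$. The matrices $\Lambda^{1/2}$ and $\Lambda^{-1/2}$ are blocks of $S(0)$ and $G(0)$. Also $W_0=\sum_j(D^{-1})_j^T(D^{-1})_j$. Therefore
$$\operatorname{tr}W_0=b,\qquad W_0\succeq\Lambda,\qquad\gamma^{-2}I\preceq\Lambda\preceq\gamma^2I.\tag{3}$$

For $\nu,\sigma\in[0,1]$ and $a\ge1$, define
$$F=f+\sigma^2b+\nu\|\theta\|^2,\qquad\mathcal K_a=\{\theta\text{ stabilizing}:b(\theta)+\|\theta\|^2\le a\}.$$
Iteration (1) is gradient descent on $F$, and $F(\theta^0)\le\Delta$.

**Lemma 2.** *The set $\mathcal K_a$ is compact. There is $\ell=\ell_a$, with $\gamma\sqrt H\le\ell\le\operatorname{poly}(\gamma,m,H,a)$, such that the following hold for all $\nu,\sigma\in[0,1]$.*

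*(a) Every policy within distance $1/\ell$ of $\mathcal K_a$ is stabilizing. At such a policy, $\ell$ bounds the sup norms of $R,D,N,D',N',D^{-1}$, as well as $\|W\|$, $\|\nabla F\|$ and the operator norm of $\nabla^2F$.*

*(b) Let $\theta\in\mathcal K_a$ and $\eta\le1/(2\ell^2)$. Let the vector $\hat\nabla$ satisfy $\|\hat\nabla-\nabla F(\theta)\|\le\|\hat\nabla\|/4$. Then $\theta-\eta\hat\nabla$ is stabilizing and*
$$F(\theta-\eta\hat\nabla)\le F(\theta)-\tfrac\eta2\|\hat\nabla\|^2.$$

*Proof.* On $\mathcal K_a$, the sup norms of $R,D,N,D',N'$ are at most $\lambda=3\gamma H^{3/2}\sqrt a$. Let $\varsigma\in(0,\lambda]$ be the minimum over the circle of the least singular value of $D$. This singular value is $\lambda$-Lipschitz in the angle, so
$$a\ge b\ge\frac1{2\pi}\int_{-1}^1\frac{d\phi}{(\varsigma+\lambda|\phi|)^2}=\frac1{\pi\varsigma(\varsigma+\lambda)}\ge\frac1{2\pi\varsigma\lambda}.$$
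By the maximum principle, $D^{-1}$ has norm at most $2\pi\lambda a$ on the closed disc.

A perturbation $\vartheta$ of $\theta$ changes $D$ by at most $\gamma\sqrt H\|\vartheta\|$ on the disc. If this is at most $1/(4\pi\lambda a)$, then $D$ remains invertible there, with inverse bounded by $4\pi\lambda a$. So the perturbed policy is stabilizing. It follows that the bounded set $\mathcal K_a$ is closed.

The first two directional derivatives of $f$ and $b$ are sums of boundedly many integrals of traces of $m\times m$ products. The factors are $D^{-1}$, $N$, blocks of $\vartheta G$, and their adjoints. All are polynomially bounded for $\|\vartheta\|=1$, which proves (a).

In (b), $\|\hat\nabla\|\le4\ell/3$, so the step has length less than $1/\ell$. By Taylor's theorem, $F$ decreases by at least $(\frac34\eta-\frac12\ell\eta^2)\|\hat\nabla\|^2\ge\frac\eta2\|\hat\nabla\|^2$. ∎

From now until Section 9, assume $H\ge n$. Put
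$$q=\lfloor H/n\rfloor,\qquad\kappa=\Big(\frac{1+\rho^q}{1-\rho^q}\Big)^{2n}.$$

**Lemma 3.** *There is a real scalar polynomial $\chi$ with no zero in the closed disc such that $\chi S$ is a polynomial of degree at most $H$, and $\omega=|\chi|^2$ satisfies $1\le\omega\le\kappa$ on the circle.*

*Proof.* Take $\chi=(1-\rho^q)^{-n}\det(I-z^qA_L^q)$. Factoring over the eigenvalues of $A_L$ gives the bounds and the absence of zeros. It also shows that $\chi$ is $\det(I-zA_L)$ times a polynomial of degree at most $n(q-1)$. By Cramer's rule, $\det(I-zA_L)S$ is a polynomial of degree at most $n$. ∎

## 4. The key identity

Fix a stabilizing $\theta$, and define
$$\Psi=\big[\,W(NN^*+\sigma^2I)D^{-*},\ \ WN\,\big],\qquad\Gamma=\Psi G^*.$$
In a direction $\vartheta$ we have $[\dot D,-\dot N]=-\vartheta G$. Differentiating Lemma 1 gives
$$\dot J=2\langle WN,\dot N\rangle-2\langle W(NN^*+\sigma^2I)D^{-*},\dot D\rangle=2\langle\Gamma,\vartheta\rangle.$$
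Split
$$\Gamma=\Gamma_{\rm lo}+g+\Gamma_{\rm hi},$$
where the three parts have indices $\le0$, in $\{1,\dots,H\}$, and $\ge H+1$ respectively. Then
$$g=\tfrac12\nabla J(\theta,\sigma).$$

The gradient sees only $H$ coefficients of $\Gamma$. The next lemma relates them to the unseen tail, through the function
$$X=\Gamma_{\rm hi}S_2^*.$$

**Lemma 4.** *We have*
$$\sqrt f\le\|D\|_\infty\big(\|X\|+\gamma\|g\|\big)\tag{4}$$
*and*
$$\int\omega\,\operatorname{tr}\Big(XX^*+XS_2g^*+\sigma^2[W]_+W-[gR^*]_+W\Big)=0.\tag{5}$$

*Proof.* From $SG=I$ and $RG=[D,-N]$ we get
$$\Gamma S_2^*=WN,\qquad\Gamma R^*=W(NN^*+\sigma^2I)-WNN^*=\sigma^2W.\tag{6}$$

The first equation gives
$$Q=D^*WN=D^*\Gamma_{\rm lo}S_2^*+D^*(gS_2^*+X).$$
Here $Q$ has indices $\ge1$, and $D^*\Gamma_{\rm lo}S_2^*$ has indices $\le0$. So $Q=[D^*(gS_2^*+X)]_+$, which proves (4).

The indices of $R^*$ lie in $\{-H,\dots,0\}$. Thus $\Gamma_{\rm lo}R^*$ has indices $\le0$, and $\Gamma_{\rm hi}R^*$ has indices $\ge1$. Applying $[\,\cdot\,]_+$ to the second equation in (6) gives
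$$\Gamma_{\rm hi}R^*=\sigma^2[W]_+-[gR^*]_+.\tag{7}$$

Next, $R=DS_1-NS_2$, and $N^*W=S_2\Gamma^*$ by (6). Hence
$$R^*W=S_1^*D^{-1}-S_2^*S_2\Gamma^*.$$
Multiply on the left by $\Gamma_{\rm hi}$ and expand $\Gamma^*$ into its three parts:
$$XX^*+XS_2g^*+\Gamma_{\rm hi}R^*W=\Gamma_{\rm hi}S_1^*D^{-1}-\Gamma_{\rm hi}S_2^*S_2\Gamma_{\rm lo}^*.$$
After multiplication by the scalar $\omega=\chi^*\chi$, the right side is
$$\big(\Gamma_{\rm hi}(\chi S_1)^*\big)\big(\chi D^{-1}\big)-\big(\Gamma_{\rm hi}(\chi S_2)^*\big)\big(\chi S_2\Gamma_{\rm lo}^*\big).$$
In each product, the first factor has indices $\ge1$ by Lemma 3, and the second has indices $\ge0$. So the average is zero. Taking traces and substituting (7) proves (5). ∎

If $\sigma=0$ and $g=0$, then (5) gives $X=0$, and (4) gives $f=0$. Thus stationary points are optimal.

For convergence we also need to know how the regularizers enter (5). Put
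$$\mathcal E=\int\omega\operatorname{tr}\big((W-W_0)W\big),\qquad\nu_0=\frac1{4\kappa\gamma^4}.$$

**Lemma 5.** *For $\theta\in\mathcal K_a$, $0\le\nu\le\nu_0$ and $0\le\sigma\le1$,*
$$\|X\|^2+\sigma^2\mathcal E+\nu b+\frac{\nu}{2\gamma^2}\|\theta\|^2\ \le\ \nu\kappa\gamma^2(m+f)+2\kappa\ell_a^3\|\nabla F\|.\tag{8}$$

*Proof.* Let $h=g+\nu\theta=\frac12\nabla F$ and $U=RR^*$. Since $\theta=[I,0]-R$ and $[I,0]R^*$ has indices $\le0$,
$$[gR^*]_+=[hR^*]_++\nu[U]_+.$$
If $Z=Z^*$, then $2\operatorname{Re}\operatorname{tr}([Z]_+W)=\operatorname{tr}((Z-Z_0)W)$ on the circle. Apply this with $Z=W$ and $Z=U$. Twice the real part of (5) becomes
$$\begin{aligned}2\int\omega\operatorname{tr}XX^*+\sigma^2\mathcal E+\nu\int\omega\operatorname{tr}U_0W={}&\nu\int\omega\operatorname{tr}UW-2\operatorname{Re}\int\omega\operatorname{tr}XS_2g^*\\&+2\operatorname{Re}\int\omega\operatorname{tr}\big([hR^*]_+W\big).\end{aligned}$$
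We bound four of these terms.

1. Since $U_0=I+\sum_i\theta_i\theta_i^T$ and $\omega\ge1$, (3) gives
$$\int\omega\operatorname{tr}U_0W\ge\operatorname{tr}U_0W_0\ge b+\gamma^{-2}\|\theta\|^2.$$
2. Since $D^{-1}R=[I,-Q]S$,
$$\int\omega\operatorname{tr}UW\le\kappa\|D^{-1}R\|^2\le\kappa\gamma^2(m+f).$$
3. By Young's inequality and $g=h-\nu\theta$,
$$2\Big|\int\omega\operatorname{tr}XS_2g^*\Big|\le\int\omega\operatorname{tr}XX^*+2\kappa\gamma^2\big(\|h\|^2+\nu^2\|\theta\|^2\big).$$
4. The last term is at most $2\kappa\|h\|\|R\|_\infty\|W\|$.

Now $2\kappa\gamma^2\nu^2\le\nu/(2\gamma^2)$ because $\nu\le\nu_0$. By Lemma 2, the two terms containing $h$ sum to at most $2\kappa\ell_a^3\|\nabla F\|$. Finally, $\int\omega\operatorname{tr}XX^*\ge\|X\|^2$. ∎

## 5. Proof of Theorem 1

By Lemma 3, $R=\Lambda^{-1/2}\chi S_1/\chi(0)$ is a polynomial of degree at most $H$ with $R(0)=[I,0]$. It therefore defines a policy. For this policy, $D=\Lambda^{-1/2}\chi/\chi(0)$ and $N=0$. By Lemma 1 it is stabilizing and has cost $J^\star$.

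Every compact set of stabilizing policies lies in some $\mathcal K_a$. Fix $\theta\in\mathcal K_a$, write $\ell=\ell_a$, and take $\nu=\sigma=0$. By (4) and (8),
$$f\le2\ell^2\big(\|X\|^2+\gamma^2\|g\|^2\big)\le5\kappa\ell^5\|\nabla f\|.\tag{9}$$

The set $\{\theta:N=0\}$ is a nonempty affine subspace. Let $\vartheta$ be the difference between $\theta$ and its projection on this subspace. Since $\theta\mapsto N$ is an affine map on a finite-dimensional space, there is $c>0$, depending only on the plant and $H$, with
$$\|\vartheta\|\le c\|N\|\le c\ell\sqrt f.$$
In the direction $\vartheta$ we have $\dot N=N$ and $\|\dot D\|_\infty\le\ell\|\vartheta\|$. Thus $\dot Q=Q-D^{-1}\dot DQ$, and
$$\langle\nabla f,\vartheta\rangle\ge2f\,(1-\ell^2\|\vartheta\|).$$

If $c\ell^3\sqrt f\le\frac12$, this gives $f\le c\ell\sqrt f\,\|\nabla f\|$. Otherwise $\sqrt f\le2c\ell^3f$, and we apply (9). In both cases,
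$$\|\nabla f\|^2\ge\mu_af,\qquad\mu_a=(10c\kappa\ell_a^8)^{-2}.\tag{10}$$
∎

## 6. Near-stationary points of the regularized cost

The term $\mathcal E$ in (8) can be negative. We control it in two ways.

**Lemma 6.** *(a) $\mathcal E\ge-(\kappa-1)b^2$.*

*(b) If $\mathcal E<0$ and $d\ge\max\{1,\|D\|_\infty\}$, then $b\le2m(\gamma d)^{8m^2\kappa}$.*

*Proof.* Both $\operatorname{tr}W^2$ and $\operatorname{tr}W_0W$ are nonnegative, so $\mathcal E\ge\|W\|^2-\kappa\operatorname{tr}W_0^2$. Part (a) follows because $\operatorname{tr}W_0^2\le\|W\|^2$ and $\operatorname{tr}W_0^2\le b^2$.

If $\mathcal E<0$, then $\int(\operatorname{tr}W)^2\le m\|W\|^2\le m\kappa b^2$. Let $\Omega$ be the subset of the circle where $\operatorname{tr}W\ge b/2$. Then $\int_\Omega\operatorname{tr}W\ge b/2$. By Cauchy–Schwarz, $\Omega$ has normalized measure at least $1/(4m\kappa)$.

Since $d^2W\succeq I$, the function $\log\det(d^2W)$ is nonnegative. On $\Omega$ it is at least $\log(b/(2m))$. The function $\log|\det D|$ is harmonic on the disc, so (3) gives
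$$\int\log\det(d^2W)=\log\det(d^2\Lambda)\le2m\log(\gamma d).$$
Hence $\log(b/(2m))\le8m^2\kappa\log(\gamma d)$. ∎

Define
$$M=4\kappa\gamma^4(m+\Delta).$$
This number does not depend on $a$, $\nu$ or $\sigma$.

**Proposition 7.** *Let $0<\nu\le\nu_0$, $0\le\sigma\le1$ and $\theta\in\mathcal K_a$. Suppose*
$$f\le\Delta,\qquad\sigma^2\mathcal E\ge-\frac{\nu b}2,\qquad\|\nabla F\|\le\frac{\nu}{2\kappa\ell_a^3}.$$
*Then $\theta\in\mathcal K_M$ and $f\le9\gamma^2HM^2\nu$.*

*Proof.* Inequality (8) gives
$$\|X\|^2+\frac\nu{2\gamma^2}\big(b+\|\theta\|^2\big)\le\nu\kappa\gamma^2(m+\Delta)+\nu\le\frac{\nu M}{2\gamma^2}.$$
So $\theta\in\mathcal K_M$ and $\|X\|\le\sqrt{\nu M/2}$. Also
$$\gamma\|g\|\le\tfrac\gamma2\|\nabla F\|+\gamma\nu\sqrt M\le\tfrac34\sqrt{\nu M},\qquad\|D\|_\infty\le2\gamma\sqrt{HM}.$$
Now (4) gives $\sqrt f\le2\gamma\sqrt{HM}\cdot\frac32\sqrt{\nu M}$. ∎

## 7. Proof of Theorem 2

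**Parameters.** Let $\mu=\mu_{M+1}$ from (10). By compactness, there is $r_0>0$ such that the closed $r_0$-neighborhood of $\mathcal K_M$ lies in $\mathcal K_{M+1}$. Choose $0<\nu\le\nu_0$ with
$$4\sqrt{9\gamma^2HM^2\nu/\mu}\le r_0.$$
Put $d=\gamma(1+\sqrt{H\Delta/\nu})$, and choose
$$0<\sigma^2\le\frac{\nu}{4m\kappa(\gamma d)^{8m^2\kappa}},\qquad a=\frac\Delta{\sigma^2},\qquad0<\eta\le\frac1{2\max\{\ell_a,\ell_{M+1}\}^2}.$$

**Warm-up.** Since $\sigma^2\le\nu$, every stabilizing policy with $F\le\Delta$ lies in $\mathcal K_a$. By Lemma 2(b) and induction, all iterates of (1) are stabilizing, satisfy $F\le\Delta$, and obey
$$\sum_k\|\nabla F(\theta^k)\|^2\le2\Delta/\eta.$$
In particular, $\nabla F(\theta^k)\to0$.

Each iterate has $\|\theta^k\|^2\le\Delta/\nu$, and hence $\|D\|_\infty\le d$. If $\mathcal E<0$, Lemma 6 and the choice of $\sigma$ give
$$\sigma^2\mathcal E\ge-\kappa\sigma^2b^2\ge-\nu b/2.$$
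The bound $\sigma^2\mathcal E\ge-\nu b/2$ is trivial if $\mathcal E\ge0$. So Proposition 7 applies at every sufficiently large $k_0$. It gives
$$\theta^{k_0}\in\mathcal K_M,\qquad4\sqrt{f(\theta^{k_0})/\mu}\le r_0.$$

**After the switch.** Write $f_k=f(\theta^k)$. As long as $\theta^k\in\mathcal K_{M+1}$, Lemma 2(b) and (10) give
$$f_{k+1}\le f_k-\tfrac\eta2\|\nabla f(\theta^k)\|^2\le(1-\eta\mu/2)f_k.$$
If $f_k=0$, the iterates stop moving. Otherwise,
$$\sqrt{f_k}-\sqrt{f_{k+1}}\ge\frac{\eta\|\nabla f(\theta^k)\|^2}{4\sqrt{f_k}}\ge\frac{\sqrt\mu}4\,\|\theta^{k+1}-\theta^k\|.$$
Summing shows that the distance travelled from $\theta^{k_0}$ is at most $4\sqrt{f_{k_0}/\mu}\le r_0$. By induction, the iterates never leave $\mathcal K_{M+1}$. Their path has finite length, so they converge to a point of $\mathcal K_{M+1}$, and $f=0$ there. ∎

## 8. Proof of Theorem 3

**The algorithm.** Set
$$a=20\gamma^2HM^2,\quad\ell=\ell_a,\quad\eta=\frac1{2\ell^2},\quad\nu_j=2^{-j}\nu_0,\quad\delta_j=\frac{\nu_j}{4\kappa\ell^3}.$$
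Stage $j=0,1,\dots$ uses the objective $F_j=f+\nu_j(b+\|\theta\|^2)$ and repeats two steps:

1. Obtain $\hat\nabla$ with $\|\hat\nabla-\nabla F_j(\theta)\|\le\delta_j/4$. The exact gradient is allowed.
2. If $\|\hat\nabla\|\le\delta_j$, end the stage. Otherwise replace $\theta$ by $\theta-\eta\hat\nabla$.

The algorithm stops after the first stage with $a\nu_j\le\epsilon$. The plant enters the tuning only through dimensions and upper bounds on $s,\rho,\Delta$.

**The memory condition.** We claim that, for large $c_0$,
$$\kappa\le2,\qquad(\kappa-1)a\le\tfrac12.\tag{11}$$
We have $q\ge H/(2n)$ and $\rho^q\le e^{-(1-\rho)q}\le(s\Delta)^{-c_0/2}$. So $\kappa\le1+10n\rho^q\le2$ for large $c_0$. The resolvent bound gives $1/(1-\rho)\le s$, and therefore
$$H\rho^q\le2nq\,e^{-(1-\rho)q}\le4ns\,(s\Delta)^{-c_0/4}.$$
Since $a\le H\operatorname{poly}(s,\Delta)$, (11) follows for a large absolute $c_0$. In particular, $a,\ell\le\operatorname{poly}(s,H,\Delta)$.

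**Proof of (a).** We show by induction that stage $j$ begins with $F_j\le\min\{\Delta,a\nu_j\}$. This holds for $j=0$ because $\Delta/\nu_0\le M\le a$.

Assume it for $j$. Any stabilizing policy with $F_j\le a\nu_j$ lies in $\mathcal K_a$. By Lemma 2(b), each step preserves stability and decreases $F_j$ by at least $\eta\delta_j^2/2$. So the stage stays in $\mathcal K_a$ and takes at most
$$\frac{2a\nu_j}{\eta\delta_j^2}=\frac{64a\kappa^2\ell^8}{\nu_j}$$
steps.

At its end, $f\le\Delta$ and $\|\nabla F_j\|\le2\delta_j$. By Lemma 6(a) and (11),
$$\sigma^2\mathcal E\ge-\nu_j(\kappa-1)ab\ge-\nu_jb/2.$$
Proposition 7 now gives
$$F_{j+1}\le F_j\le(9\gamma^2HM^2+M)\nu_j\le a\nu_{j+1}.$$
Also $F_{j+1}\le F_j\le\Delta$. This completes the induction.

The output satisfies $f\le\epsilon$. Every stage has $\nu_j\ge\epsilon/(2a)$. Summing the geometric series gives at most $256a^2\kappa^2\ell^8/\epsilon$ steps.

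**Proof of (b).** It suffices to implement step 1 from rollouts.

Fix a policy within $1/\ell$ of $\mathcal K_a$. Let $T$ be the closed-loop transfer matrix from the standardized noise $(w,v,\xi)$ to $\pi$. The signals $x-\hat x$ and $e$ are fixed filters of $(w,v)$ with state matrix $A_L$. The signals $\hat x$ and $u$ are fixed filters of $(r,e)$ with state matrix $A_K$. Hence (2) and Lemma 2(a) give
$$\|T\|_\infty+\|T\|+\|T'\|\le\operatorname{poly}(s,H,\Delta).$$

Run the closed loop from rest and put $\hat J=\tau^{-1}\sum_{t<\tau}|\pi_t|^2$. Its bias has absolute value
$$\tau^{-1}\sum_i\min(i,\tau)\|T_i\|_F^2\le\|T'\|^2/\tau.$$
Also $\tau\hat J=|\mathsf T\varepsilon|^2$, where $\varepsilon$ is a standard Gaussian vector and $\mathsf T$ is the $\tau$-step Toeplitz matrix of $T$. Therefore
$$\operatorname{Var}\hat J=2\tau^{-2}\|\mathsf T^T\mathsf T\|_F^2\le2\|T\|_\infty^2\|T\|^2/\tau.$$

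Let $n_\theta=Hm(m+p)$ and $\iota=\delta_j/(8\ell\sqrt{n_\theta})\le1/\ell$. Estimate each partial derivative of $J(\cdot,\sigma)$ by a forward difference with increment $\iota$. If each cost estimate is accurate to $\ell\iota^2/2$, each partial derivative is accurate to $2\ell\iota$. Adding the known term $2\nu_j\theta$ then gives a valid $\hat\nabla$.

We have $\iota\ge\epsilon/\operatorname{poly}(s,H,\Delta)$. By Chebyshev's inequality, a rollout of length $\tau=\operatorname{poly}(s,H,\Delta)\epsilon^{-4}$ achieves the required accuracy with probability at least $3/4$. The median of $k$ independent rollouts fails with probability at most $e^{-k/8}$, conditionally on the past.

By (a), at most $\operatorname{poly}(s,H,\Delta)/\epsilon$ cost estimates are made before termination or the first failure. A union bound completes the proof. ∎

## 9. Two examples

**Memory $n-1$ is not enough.** Let $n\ge2$ and $m=p=1$. Let $y_t=v_t$ have unit variance, and let $x_t=(v_{t-1},\dots,v_{t-n})$. Take $\pi_t=u_t-v_{t-n}$. The standing assumption holds with $P=\Pi=0$, and $J^\star=0$.

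At $\theta=0$ we have $u\equiv0$ and $J=1$. The derivative of $J$ in the coefficient of $u_{t-i}$ is zero. The derivative in the coefficient of $y_{t-i}$ is $-2\,\mathbb E[v_{t-n}v_{t-i}]$, which is zero for $i<n$. So $\theta=0$ is a suboptimal stationary point whenever $H<n$.

**Without exploration noise, stability can be lost.** Let $n=m=p=1$, $x\equiv0$, $y_t=v_t$ with unit variance, and $\pi_t=u_t$. Take $H=2$:
$$u_t=\alpha_1u_{t-1}+\alpha_2u_{t-2}+\beta_1y_{t-1}+\beta_2y_{t-2}.$$
In the orthonormal coordinates $\beta_\pm=(\beta_1\pm\beta_2)/\sqrt2$, the Yule–Walker equations give
$$J=\frac1{1+\alpha_2}\left(\frac{\beta_+^2}{1-\alpha_2-\alpha_1}+\frac{\beta_-^2}{1-\alpha_2+\alpha_1}\right),\qquad J^\star=0.$$

Consider the gradient flow of $J+\nu\|\theta\|^2$ with $0\le\nu<1/4$. The hyperplane $\beta_+=0$ is invariant. On it, the vector field extends smoothly across the stability boundary $\alpha_1+\alpha_2=1$ near the point $(\alpha_1,\alpha_2,\beta_-)=(1,0,1)$. It satisfies
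$$\frac d{dt}(\alpha_1+\alpha_2)=\frac J{1+\alpha_2}-2\nu(\alpha_1+\alpha_2),$$
which equals $\frac12-2\nu>0$ at that point. So stabilizing policies in the hyperplane close to that point reach the boundary in finite time, with cost close to $1/2$.

## 10. Scope

The results concern time-invariant plants and history policies. Like [1, 2], they assume a stabilizing initial policy. They do not cover output feedback for jump systems.

At the minimal memory $H=n$, the proof of Theorem 2 may require a very small $\sigma$. Polynomial complexity is proved only under the memory condition of Theorem 3. We have not optimized the exponents, and we do not know whether weight decay can be omitted.
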